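# The sharp fluctuation law for edge-isoperimetric sets in every Cayley graph of $\mathbb Z^d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** In every Cayley graph of $\mathbb Z^d$, an $n$-point set of least edge boundary differs from the Wulff shape in $O(n^{(d-1+2^{1-d})/d})$ points, and this is sharp for every such graph. For $d\ge3$ this was known only for the nearest-neighbour cubic lattice. In particular, the $n^{3/4}$ law holds on the FCC and BCC lattices. We also prove that large lattice zonotopes are exact minimizers, and we find the second term of the isoperimetric profile.

## 1. Introduction

Let $d\ge2$, and let $X=(v_i)$ be a finite list of nonzero vectors generating $\mathbb Z^d$. Repetitions are allowed, so positive rational weights are included. For finite $A\subset\mathbb Z^d$ put
$$E(A)=\sum_i\#\{x\in A:x+v_i\notin A\},\qquad \Phi(n)=\min_{|A|=n}E(A).$$
Call $A$ a *minimizer* if $E(A)=\Phi(|A|)$. The Wulff shape is the zonotope $Z=\sum_i[0,v_i]$, of volume $V$. For $|A|=n$ write $r=(n/V)^{1/d}$ and
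$$W(A)=\min_{x\in\mathbb R^d}\big|A\,\triangle\,((x+rZ)\cap\mathbb Z^d)\big|.$$
The maximal fluctuation problem asks how large $W(A)$ can be for a minimizer.

### Previous results

For general $X$, Barber and Erde [2] proved $\Phi(n)\sim dVr^{d-1}$. Barber, Erde, Keevash and Roberts [3] proved $W(A)=o(n)$. They noted that exact solutions are known only for a few $X$, and asked for sharper estimates. Mukherjee's recent stability theorem [10] gives $W(A)=O(n^{1-1/(4d)})$. Cicalese and Leonardi [5] obtain $O(n^{1-1/(2d)})$ on the lattices they treat, which recovers the sharp planar $n^{3/4}$ law (see [11]).

For $d\ge3$ the sharp exponent was known only for $X=(e_1,\dots,e_d)$. It is due to Mainini, Piovano, Schmidt and Stefanelli [8] for $d=3$, and to Mainini and Schmidt [9] for all $d$. That case has explicit nested minimizers, which are not available in general.

Cicalese, Kreutz and Leonardi [4] determined the Wulff shape of the face-centred cubic (FCC) lattice as a first step towards fluctuation estimates, which they left open. The maximal FCC contact number was known to be $6n-(1+o(1))6\sqrt[3]2\,n^{2/3}$; see Strachan [13].

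### New results

Constants may depend on $X$.

**Theorem 1.** Every minimizer $A$ of size $n$ satisfies
$$W(A)\le Cn^{(d-1+2^{1-d})/d}.$$
For every $X$ there are arbitrarily large minimizers with $W(A)\ge cn^{(d-1+2^{1-d})/d}$, where $c>0$.

**Theorem 2.** There is $c>0$ such that the following holds for all large $R$. If the integers $t_i$ satisfy $|t_i-R|\le cR^{2^{1-d}}$, then $\mathbb Z^d\cap\sum_i[0,t_iv_i]$ is a minimizer.

A *flat* is a nonzero subspace $F$ spanned by members of $X$. Let $X_F$ be the sublist lying in $F$, and let $\Lambda_F$ and $Z_F$ be the lattice and zonotope it generates. The number $\alpha_F=\operatorname{vol}(Z_F)/\operatorname{covol}(\Lambda_F)$ is a positive integer. Let $\beta_k$ and $g_k$ be the minimum and the gcd of the $\alpha_F$ with $\dim F=k$. In dimension $k\ge2$ define
$$f_\alpha(y)=k\big(\alpha^{1/k}(\alpha-y)^{1-1/k}-(\alpha-y)\big)\quad(0\le y\le\alpha),$$
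$$\psi_k(\xi)=\min\{f_{\alpha_F}(y):\ \dim F=k,\ 0\le y\le\alpha_F,\ y\equiv\xi \bmod g_k\}.$$

**Theorem 3.** For $d\ge3$,
$$\Phi(n)=dVr^{d-1}+\psi_{d-1}(-dVr)\,r^{d-2}+o(r^{d-2}).$$

For FCC, $X$ has six vectors and $A$ has $6|A|-E(A)$ contacts. Here $V=16$, the two-dimensional flats have $\alpha_F\in\{1,3\}$, and $Z$ has Ehrhart polynomial $16t^3+15t^2+6t+1$. The maximal contact number is therefore
$$6n-48r^2-2\big(\sqrt{\{48r\}}-\{48r\}\big)r+o(r),\qquad r=(n/16)^{1/3},$$
where $\{\cdot\}$ is the fractional part. For $n=16R^3+15R^2+6R+1$ with $R$ a large integer, it is exactly $6n-(48R^2+30R+6)$, attained by the truncated octahedron.

We do not treat irrational weights or non-Bravais structures such as HCP.

### Method

We start from the idea used by Jacquier, Spitoni and Ruszel [7] for a planar nonlocal perimeter, building on Alonso and Cerf [1]. When a perimeter is a sum over lattice lines, the effect of detaching an outer strip and reattaching it elsewhere can be computed line by line.

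We do this with lattice sheets of every dimension. A nearly zonotopal set carries a polynomial $p$ such that its size is $p(R)$ and its boundary is $p'(R)$. We compare a minimizer with a competitor one coefficient at a time. A distortion of depth $\delta$ gives the competitor a surplus of order $\delta^2$. Each passage to a lower dimension squares the surplus, and minimality forces $\delta^{2^{d-1}}=O(R)$. For the cube, this repeated squaring underlies [9]. The polynomial bookkeeping is modelled on Macaulay–Gotzmann expansions of Hilbert polynomials.

**Conventions.** We argue along sequences with $R\to\infty$ and pass to subsequences freely. We write $a\lesssim b$ for $a\le Cb$, and $a\ll b$ for $a=o(b)$. Regularity parameters $K$ always satisfy $1\le K=o(R)$. An estimate proved for every sequence holds uniformly over families satisfying its hypotheses uniformly, by taking a worst member.

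## 2. Sheets and an isoperimetric inequality

A *$v$-run* of $A$ is a maximal progression $x,x+v,\dots,x+lv$ in $A$. Thus $E(A)$ counts the $v_i$-runs, summed over $i$. Deleting a point that maximizes a generic linear function creates no new runs, so $\Phi$ is nondecreasing.

An *$F$-sheet* is a coset of $\Lambda_F$; we call it a *$k$-sheet* if $\dim F=k$. A finite set $B$ regarded as a subset of an $F$-sheet has *type* $F$ and *dimension* $\dim F$. For such a set, **$E(B)$ counts only runs in the directions of $X_F$.**

Let $S$ have type $F$, and let $\varphi$ be a proper face of $Z_F$ of positive dimension. It is a translate of $Z_H$ for a flat $H\subsetneq F$, and all such flats occur. Fix a vector $\mu$ maximized on $Z_F$ exactly at $\varphi$, and call $v\in\pm X_F$ *outward* if $\mu\cdot v>0$.

An $H$-sheet $\sigma$ meeting $S$ is *exposed* at $\varphi$ if $\sigma+v$ misses $S$ for every outward $v$. For example, a *top sheet*, containing a point of $S$ that maximizes $\mu$, is exposed. Points of an exposed sheet are endpoints of all their transversal runs. Hence
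$$E(B)\ge E(B\setminus\sigma)+E(B\cap\sigma)\qquad(B\subset S),\tag{1}$$
where $B\cap\sigma$ has type $H$. Equality holds if $B\supset S\setminus\sigma$ and every run of $S$ has at least two points.

Distinct points of any lower-dimensional sheet $\sigma$ lie in distinct transversal runs, so
$$|B\cap\sigma|\le E(B).\tag{2}$$

For $B\neq\emptyset$ of type $F$ and dimension $k$, write $|B|=\alpha_Fs^k$ and
$$\operatorname{def}(B)=E(B)-k\alpha_Fs^{k-1}.$$
Let $s^{k-1}\Delta(B)$ be the least size of the symmetric difference between $B$ and the set of points of its sheet in a translate of $sZ_F$. In particular $W(A)=r^{d-1}\Delta(A)$.

**Lemma 1.** We have $E(B)\ge c|B|^{1-1/k}$. If $k=1$ and $|B|\ge C$, then $E(B)\ge\alpha_F$. If $k\ge2$, then
$$\operatorname{def}(B)\ge(c\Delta(B)^2-C)s^{k-3}.$$

*Proof.* Identify the sheet with $\mathbb Z^k$. Each unit vector is a sum of generators and their negatives, so the nearest-neighbour boundary of $B$ is $O(E(B))$. The Loomis–Whitney inequality gives the first claim.

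If $k=1$ and $E(B)<\alpha_F$, then $B$ consists of boundedly many intervals. If $B$ is large, one of them meets every coset of every $\mathbb Zv_i$. This gives $E(B)\ge\sum|v_i|=\alpha_F$, a contradiction.

For $k\ge2$ we pass to the continuum, as in [3, 5, 10]. We may assume that $s$ is large and $E(B)\lesssim s^{k-1}$. Let $\zeta$ be the box spline of $X_F$, that is, the density of $\sum U_iv_i$ with $U_i$ independent and uniform on $[0,1]$. Its integer translates sum to $1$. Put $u=\sum_{x\in B}\zeta(\cdot-x)$.

The derivative $\partial_{v_i}u$ is the discrete $v_i$-difference of $1_B$ convolved with a probability measure. Put $\Omega_\lambda=\{u>\lambda\}$ and $P(\Omega)=\frac12\sum_i|\partial_{v_i}1_\Omega|(\mathbb R^k)$. The coarea formula gives
$$\int_0^1P(\Omega_\lambda)\,d\lambda\le E(B),\qquad\text{while}\qquad\int_0^1|\Omega_\lambda|\,d\lambda=|B|.$$
Each $\Omega_\lambda$ differs from $B+[0,1)^k$ in volume $O(s^{k-1})$.

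The quantitative Wulff inequality [6, Theorem 1.1] states that
$$P(\Omega)\ge k\alpha_F^{1/k}|\Omega|^{1-1/k}(1+c\,a(\Omega)^2).$$
Here $a(\Omega)$ is the least value of $|\Omega\triangle Z'|/|\Omega|$ over homothets $Z'$ of $Z_F$ of volume $|\Omega|$. We have $a(\Omega_\lambda)\ge c(\Delta(B)-C)/s$. In the Taylor expansion about $|B|$ the linear term integrates to zero, so
$$\int_0^1|\Omega_\lambda|^{1-1/k}d\lambda=|B|^{1-1/k}+O(s^{k-3}).$$
The claim follows. ∎

## 3. Regular sets

Fix a flat $F$ of dimension $j$. The letter $\nu$ ranges over the unit facet normals of $Z_F$, and $h$ is its support function. Let $h_{\mathbf t}$ be the support function of $\sum_{v_i\in F}[0,t_iv_i]$.

A nonempty set $S$ of type $F$ is *$(\mathbf t,K)$-regular* if, after a real translation into $F$:

* **(R1)** $\nu\cdot x\le h_{\mathbf t}(\nu)+K$ for all $x\in S$ and all $\nu$.
* **(R2)** If $x\in S$, $v\in\pm X_F$ and $x+v\notin S$, then some $\nu$ satisfies $\nu\cdot v>0$ and $\nu\cdot x\ge h_{\mathbf t}(\nu)-K$.

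If all $t_i=R$, we call $S$ *$K$-regular with radius $R$*. The radius is $R$ unless stated otherwise. Write $\langle s\rangle$ for the points of the sheet in the copy of $sZ_F$ concentric with $RZ_F$. For large $s$ this set is $O(1)$-regular with radius $s$.

By (R1), every $x\in S$ has a representation $x=\sum s_iv_i+O(K)$ with $0\le s_i\le t_i$. For any fixed $\mu$,
$$h_{\mathbf t}(\mu)-\mu\cdot x=\sum_{\mu\cdot v_i>0}|\mu\cdot v_i|(t_i-s_i)+\sum_{\mu\cdot v_i<0}|\mu\cdot v_i|s_i+O(K).$$
Thus the left side is $O(K)$ exactly when $x$ is within $O(K)$ of the corresponding face. With (R2), this shows that in any such representation
$$x+v_i\in S\ \text{ unless }\ t_i-s_i=O(K),\qquad x-v_i\in S\ \text{ unless }\ s_i=O(K).\tag{3}$$

For a polynomial put $\|\sum c_lt^l\|_N=\sum|c_l|N^l$.

**Lemma 2.** Let $S$ be $K$-regular.

(a) Every run of $S$ has at least $R-O(K)$ points, and $S\supset\langle R-O(K)\rangle$.

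(b) There is a canonical polynomial $p_S$, of degree $j$ and with leading coefficient $\alpha_F$, such that
$$p_S(R)=|S|,\qquad p_S'(R)=E(S),\qquad\|p_S\|_K\lesssim K^j.$$
Changing the radius only translates its variable.

*Proof.* By (3), the $v_i$-runs of a $(\mathbf t,K)$-regular set have at least $t_i-O(K)$ points. If $t_i\ge CK$, the set $S\cap(S-v_i)$ is therefore nonempty. It is $(\mathbf t-e_i,K)$-regular, directly from the definition and the identity $h_{\mathbf t-e_i}(\nu)=h_{\mathbf t}(\nu)-(\nu\cdot v_i)_+$. Consequently the erosions
$$S_{\mathbf a}=\Big\{x:x+\sum b_iv_i\in S\text{ for all integers }0\le b_i\le a_i\Big\},\qquad 0\le a_i\le R-CK,$$
are $(R\mathbf 1-\mathbf a,K)$-regular.

Since they are nonempty, $|S|\ge cR^j$. So $S$ meets $\langle R-C'K\rangle$. For $C'$ large, the points of this set are joined by paths staying more than $K$ from the boundary of $RZ_F$. By (R2) they all lie in $S$. This proves (a).

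The difference $|S_{\mathbf a}|-|S_{\mathbf a+e_i}|$ is the number of $v_i$-runs of $S_{\mathbf a}$, which does not depend on $a_i$. Hence $|S_{\mathbf a}|$ is a multi-affine polynomial in $\mathbf a$ with integer coefficients. Put $P(b)=|S_{b\mathbf 1}|$ and $p_S(t)=P(R-t)$. The two identities follow.

By (a), $P(b)-\alpha_F(R-b)^j=O(KR^{j-1})$ for integers $0\le b\le R/2$. Interpolation shows that the coefficients of $b^l$ in this difference are $o(1)$ for $l\ge j$. They are integers, so they vanish. Finally, $p_S(t)=O(K^j)$ at $j+1$ points of size and spacing comparable to $K$. Interpolation gives the norm bound. ∎

In particular, with $\alpha=\alpha_F$,
$$|S|=\alpha R^j+O(KR^{j-1}),\qquad E(S)=j\alpha R^{j-1}+O(KR^{j-2}).\tag{4}$$
If $j\ge2$, choose $\rho=R+O(K)$ so that the variable $u=t-R+\rho$ removes the second coefficient. Then
$$p_S(t)=\alpha u^j-qu^{j-2}+\sum_{l\ge3}O(K^l)u^{j-l},\qquad q=O(K^2),\qquad\operatorname{def}(S)=(q+o(K^2))R^{j-3}.\tag{5}$$
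The last formula follows by Taylor expansion of $p_S(R)^{1-1/j}$.

**Lemma 3.** Let $S$ be $K$-regular.

(a) If $\sigma$ is exposed at $\varphi$, then $S\cap\sigma$ lies within $O(K)$ of $R\varphi$. Both $S\cap\sigma$ and $S\setminus\sigma$ are $O(K)$-regular, and $p_S=p_{S\cap\sigma}+p_{S\setminus\sigma}$.

(b) Suppose exposed sheets are removed successively, and the removed points lie within $K'=o(R)$ of the respective faces. Then all intermediate sets are $O(K+K')$-regular. One may take $K'=O(K+N)$ if $N=o(R)$ sheets are removed, each within $O(1)$ of the current top height in its direction.

(c) A sheet exposed at a facet is within $O(1)$ of the top height.

(d) If $R$ is an integer, the coefficient of $t^l$ in $p_S$ lies in $g_l\mathbb Z$ for $1\le l\le j$.

*Proof.* (a), (b). Let $\sigma$ have type $H$, and let $x\in S\cap\sigma$. By (3), each $s_i$ with $v_i\notin H$ is within $O(K)$ of its outward extreme. So $x$ is within $O(K)$ of $R\varphi$. Also by (3),

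(∗) starting from $x$, one may take up to $R/2$ inward steps along each $v_i\notin H$ without leaving $S$.

Suppose $v\in\pm X_H$ and $x+v\notin S$, and take $\nu$ from (R2). The representation of $x$ shows that it is within $O(K)$ of the face of $R\varphi$ maximizing $\nu$. That face lies in a facet of $R\varphi$ whose normal has positive product with $v$. Thus $S\cap\sigma$ is $O(K)$-regular.

If $x'\in S\setminus\sigma$ and $x'+v\in S\cap\sigma$, exposure forces $v$ to be outward. Some facet containing $\varphi$ then has $\nu\cdot v>0$, and it verifies (R2) for this new boundary edge. This proves the regularity of $S\setminus\sigma$ and the first part of (b).

For the second part, $N$ lower-dimensional sheets cannot cover the lattice points of a ball of radius $CN$. By Lemma 2(a), every top height therefore stays at least $Rh(\mu)-O(K+N)$.

A box $x+\{\sum b_iv_i:0\le b_i\le b\}$ contained in $S$ can meet $\sigma$ only in its $\mu$-maximal face. Conversely, for $b\le R/2$, (∗) extends each such face contained in $S\cap\sigma$ to a box in $S$. Counting boxes gives the additivity of $p$.

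(c) The group $\Lambda_F/\Lambda_H$ has rank one and is generated by the outward vectors. Its quotient by one outward vector is finite. It follows that every class of height at least $C$ is a nonnegative integer combination of outward vectors. Apply (∗) to a top sheet: every parallel sheet at depth between $C$ and $cR$ below it meets $S$. An exposed sheet has depth $O(K)$ by (a), so it has depth $O(1)$.

(d) We use induction on $j$, the case $j=1$ being clear. By removing $O(K)$ top sheets parallel to facets, reduce both $S$ and $RZ_F\cap\Lambda_F$ to translates of $sZ_F\cap\Lambda_F$, with the same integer $s=R-O(K)$. By (a), (b) and induction, it suffices to treat $S=RZ_F\cap\Lambda_F$.

For this set $p_S$ is the Ehrhart polynomial. By Stanley's formula [12], its $t^l$-coefficient is $\sum_I[\Lambda_F\cap\operatorname{span}I:\mathbb ZI]$, over independent sublists $I$ of size $l$. Grouping by span gives $\sum_{\dim H=l}[\Lambda_F\cap H:\Lambda_H]\alpha_H$. ∎

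**Lemma 4.** Let $j\ge2$ and $b_\nu=Rh(\nu)+o(R)$. Suppose $Q$ lies in $\{x:\nu\cdot x\le b_\nu\ \forall\nu\}$ and contains all points of its sheet with $\nu\cdot x\le b_\nu-O(K)$ for all $\nu$. Then there are $x_0,s$ such that
$$b_\nu=\nu\cdot x_0+sh(\nu)+O(K+\Delta(Q))\quad\text{for all }\nu.$$

*Proof.* Let $x_0+sZ_F$ attain $\Delta(Q)$. Then $x_0=o(R)$ and $s=R+o(R)$. In a ball of radius $cR$ about the centre of a facet of $RZ_F$, both polytopes are half-spaces. Count the lattice points between their boundaries. ∎

## 4. Subsets of regular sets

A *piece* is a pair $(S,B)$ with $S$ regular and $B\subset S$. Its *hole*, *deficit* and *gain* are
$$U=S\setminus B,\qquad D=|U|,\qquad L=E(S)-E(B).$$

By Lemma 1 we can fix $\theta\in(0,\frac12)$ such that every $j$-dimensional set with $|B|\le2\theta R^j$ satisfies $E(B)\ge5d|B|/R$. Such sets are *islands*. A $j$-dimensional piece is *dense* if $|B|\ge\theta R^j/2$.

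**Slicing.** Take a $K$-regular piece of dimension $j\ge2$ with $D=o(R^j)$, and fix $\ell>\max|v_i|$. In one *round* we visit the facets in a fixed order. At each facet we remove, from the top down, all parallel sheets within $\ell$ of the top height at the start of the visit. Each removed sheet, intersected with the current $S$ and $B$, gives a *child* piece.

Let a subscript $t$ denote what remains after $t$ rounds. We stop at the first $t\ge0$ with $L_t\le0$. The procedure depends only on the current pair of sets.

Suppose $t\ge CK$ and we have not stopped. By Lemma 2(a), $S_t$ consists of all lattice points in a polytope with normals $\nu$. So the next round removes every point of $S_t$ with a neighbour outside $S_t$. The inequality $L_t>0$ says that fewer edges join $U_t$ to $B_t$ than to the complement of $S_t$. Therefore
$$E(U_t)\lesssim D_t-D_{t+1}.\tag{6}$$
Since $E(U_t)\gtrsim D_t^{1-1/j}$, slicing stops after $O(K+D^{1/j})=o(R)$ rounds.

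If $j>k\ge1$ and $D=o(R^{k+1})$, recursive slicing produces the *$k$-descendants* $(S_i,B_i)$, of dimension $k$. The *depth* $\kappa_i$ is the largest round number in the line of descent. By Lemma 3 and (1), $S_i$ is $O(K+\kappa_i)$-regular, and
$$\sum D_i\le D,\qquad L\le\sum L_i.\tag{7}$$

**Lemma 5.** For $u\ge CK$,
$$\sum_{\kappa_i\ge u}E(U_i)\lesssim D/u,\qquad\max_{\kappa_i\ge u}D_i\lesssim D/u.$$

*Proof.* Put $u_l=uC_1^{-l}$. Given a descendant of depth at least $u$, take the largest $l$ such that it leaves its $l$-dimensional ancestor $P$ in a round numbered at least $u_l$. Then $P$ is $O(K+u_{l+1})$-regular.

Choose $C_1$, and then $C$, large. Then (6) applies to $P$ for $u_l/2\le t\le u_l-1$. For one such $t$, depending only on $P$, we have $E(U_t)\lesssim D_P/u$.

By (1), the sum of $E(U_i)$ over the descendants leaving $P$ after round $t$ is at most $E(U_t)$. By (2), each of their deficits is also at most $E(U_t)$. Ancestors of the same dimension are disjoint, so summing over $P$ and $l$ proves the lemma. ∎

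The function $f_\alpha$ is strictly concave on $[0,\alpha]$, vanishes at both ends, and has $f_\alpha'(0)=1$. Extend it by zero beyond $\alpha$.

**Lemma 6.** A $K$-regular piece of type $F$ and dimension $j$ satisfies $L\le(j+o(1))D/R$. If it is dense, then $L\le(j-c)D/R$. If $j\ge2$ and $y=D/R^j$, then
$$jD/R-L\ge(f_{\alpha_F}(y)-o(y))R^{j-1}.$$
For a dense piece, $o(y)$ may be replaced by $O(K/R)$.

*Proof.* If $j=1$, then $E(S)=\alpha_F$. By Lemma 1, $L\le0$ unless $|B|=O(1)$. In that case $L\le\alpha_F=(1+o(1))D/R$.

For $j\ge2$ the displayed inequality implies the first two claims. If $y\to0$, it follows from (7) and the first claim in dimension $j-1$. If $y\ge c$, or if the piece is dense, use (4), the identity $|B|=(\alpha_F-y+O(K/R))R^j$, and the bound
$$E(B)\ge j\alpha_F^{1/j}|B|^{1-1/j}-O(R^{j-2})$$
from Lemma 1. ∎

In dimension $k$, homothetic shrinking is described by the polynomial
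$$\Theta_{\alpha,m}(t)=\alpha t^k-\alpha\Big(t-\frac m{k\alpha}\Big)^k=mt^{k-1}-\frac{k-1}{2k}\frac{m^2}\alpha t^{k-2}+\cdots.$$

**Lemma 7 (tightening).** Let $(S,B)$ be a $K$-regular piece of type $F$ and dimension $k\ge2$, with $D=o(R^k)$. One can remove $O(D/R^{k-1})$ exposed $(k-1)$-sheets from $S$, each taking an island from $B$, so that the remaining set $Q$ has the following properties.

(a) Every child of $(Q,B\cap Q)$ contains at least $(\theta-o(1))R^{k-1}$ points of $B$.

(b) Put $\delta=K+\Delta(Q)$. Then $Q$ is $O(\delta)$-regular with a suitable radius. The coefficient $q$ in its normal form (5) satisfies $q\ge c\delta^2-CK^2$.

(c) Write $\tau=p_S-p_Q=mt^{k-1}+\cdots$. There is $q_*$ with $0\le q_*\lesssim m^2$ such that, for $N\gtrsim K+m$,
$$[t^{k-2}](\tau-\Theta_{\alpha_F,m})=q_*+O(Km),\qquad\|\tau-\Theta_{\alpha_F,m}\|_N\lesssim(q_*+Km)N^{k-2}.$$

*Proof.* As long as some sheet exposed at a facet contains at most $\theta R^{k-1}$ remaining points of $B$, remove it. By Lemma 3 and (4), each removal takes at least $cR^{k-1}$ points of $U$. So there are $O(D/R^{k-1})$ removals, and all sets involved are $o(R)$-regular. Put $B'=B\cap Q$.

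(a) We may assume $E(B')<E(Q)$, since otherwise there are no children. Let a child lie in the sheet $\sigma$, parallel to the facet with normal $\nu$. The part of $Q$ at or above the height of $\sigma$ is a slab of thickness $o(R)$. Call a run of $B'$ *bad* if its direction is outward and its first point lies in this slab.

All runs of $Q$ have at least $R/2$ points, and outward ones have only $o(R)$ points in the slab. So all but $O(D/R)$ runs of $Q$ contain a run of $B'$ that is not bad. Since $E(B')<E(Q)$, there are $O(D/R)=o(R^{k-1})$ bad runs.

Starting from $\sigma$, take outward steps through sheets meeting $Q$ until an exposed sheet is reached. It contains more than $\theta R^{k-1}$ points of $B'$. Move these points back along the same steps. A point leaves $B'$ only at the start of a bad run. Hence $|B'\cap\sigma|\ge(\theta-o(1))R^{k-1}$. By (4), the regular set of the child omits only $o(R^{k-1})$ points of $Q\cap\sigma$.

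(b) Put $b_\nu=\max_{x\in Q}\nu\cdot x\le Rh(\nu)+K$. By Lemma 3(c), every sheet removed at $\nu$ has height at least $b_\nu-O(1)$. Thus Lemma 4 applies to $Q$. Moreover, every boundary edge $(x,x+v)$ of $Q$ has $\nu\cdot x\ge b_\nu-O(K)$ for some $\nu$ with $\nu\cdot v>0$. So $Q$ is $O(\delta)$-regular with the radius $s$ of Lemma 4. Lemma 1 and (5) give the bound on $q$.

(c) The number of removed sheets is comparable to $m$. If $m\le K$, then $\tau$ is a sum of $O(m)$ polynomials of $O(K)$-regular $(k-1)$-dimensional sets. Take $q_*=0$ and use Lemma 2(b).

If $m>K$, then $Q$ is $O(m)$-regular, so $\delta\lesssim m$. Write $\alpha=\alpha_F$. By (b),
$$p_Q(t)=\alpha(t-\lambda)^k-q(t-\lambda)^{k-2}+\sum_{l\ge3}O(\delta^l)(t-\lambda)^{k-l}.$$
Comparison with $p_S$ gives $\lambda=m/(k\alpha)+O(K)$. Hence $\tau-\Theta_{\alpha,m}$ has degree at most $k-2$, has $t^{k-2}$-coefficient $q+O(Km)$, and has $N$-norm $O((Km+\delta^2)N^{k-2})$. Take $q_*=\max(q,0)$ and use (b). ∎

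## 5. Decomposing a minimizer

Let $R$ be an integer and $1\le k<d$. A *$k$-decomposition of $A$ at scale $K$* consists of:

* an integer combination $p$ of polynomials of regular sets with radius $R$;
* $O(K)$-regular pieces of dimension greater than $k$, all of whose $k$-descendants are dense, with total deficit $D=o(R^{k+1})$ and total gain $L$;
* islands of dimension at least $k$, with total size $w=o(R^{k+1})$ and total boundary $J$.

These must satisfy
$$|A|=p(R)-D+w,\qquad E(A)\ge p'(R)-L+J.\tag{8}$$

We use the normalized quantities
$$y=\frac D{R^k},\qquad\omega=\frac w{R^k},\qquad I=\frac{kD/R-L}{R^{k-1}},\qquad I'=\frac{J-kw/R}{R^{k-1}}.$$
Lemma 6, (7) and the definition of islands give
$$I\ge cy,\qquad I'\ge4k\omega.\tag{9}$$

Suppose $A$ is a minimizer of size $n$, and $Y$ is a regular $d$-dimensional set. Put
$$\pi=p_Y-p,\qquad z=|Y|-n,\qquad\Psi_k=\frac{\Phi(n)-E(Y)+kz/R}{R^{k-1}}.$$
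Then (8) becomes the basic comparison
$$z=\pi(R)+D-w,\qquad\Psi_k\ge\frac{k\pi(R)/R-\pi'(R)}{R^{k-1}}+I+I'.\tag{10}$$

**Lemma 8.** Let $A$ be a minimizer of size $n\to\infty$. There are an integer $R=r+O(1)$, a number $\delta\ge1$, and a $(d-1)$-decomposition at scale $\delta$, such that $\Delta(A)\lesssim\delta$ and
$$p=Vt^d+at^{d-1}-G_0t^{d-2}+\cdots,\qquad a=O(1),\quad G_0\ge c\delta^2-C,\quad\|p\|_\delta\lesssim\delta^d.$$
Moreover,
$$\delta^2R^{d-3}+(D+w)/R\lesssim\operatorname{def}(A)+CR^{d-3}\lesssim R^{d-2}.\tag{11}$$

*Proof.* Monotonicity gives $E(A)\le E(\langle r+C\rangle)$, so $\operatorname{def}(A)\lesssim r^{d-2}$. By Lemma 1 we can choose the centre so that $|A\triangle\langle r\rangle|\lesssim r^{d-1/2}$.

All but $o(r^{d-1})$ runs of $\langle r\rangle$ contain a point of $A$, and have a point outside $A$ within $r^{3/4}$ steps beyond each end. So at least $(1-o(1))E(\langle r\rangle)$ runs of $A$ lie inside $S=\langle r+Cr^{3/4}\rangle$. Only $o(r^{d-1})$ runs of $A$ can therefore meet the complement of $S$.

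Remove from $A$, from the top down, the sheets beyond each facet of $S$. The points of such a sheet lie in distinct transversal runs, so they form an island. Now apply Lemma 7 to $(S,A\cap S)$, where $S$ is $O(1)$-regular with its own radius. This gives $Q$, $\delta$, and further islands. Let $R$ be the integer nearest to the radius $\rho$ in the normal form of $Q$, and take $p=p_Q$ with this radius.

By (1) we obtain a decomposition with the single piece $(Q,A\cap Q)$. Lemma 7(b) gives the claims about $p$. By (8), (9) and the mean value theorem,
$$\operatorname{def}(A)\ge\operatorname{def}(Q)+c(D+w)/R.$$
Lemma 1 for $Q$ now gives (11). Thus $\delta^2\lesssim R$ and $|A\triangle Q|=D+w\lesssim R^{d-1}$. Hence $r=R+O(1)$ and $\Delta(A)\lesssim\delta$. ∎

Call a $k$-descendant *heavy* if $E(U_i)\ge R^{k-1}/4$.

**Lemma 9.** Let $k\ge2$. Suppose a $k$-decomposition at scale $K$ has $D=MR^{k-1}$, with $M=o(R)$ and $w=o(R^k)$. Tighten each heavy descendant, obtaining polynomials $\tau_i=m_it^{k-1}+\cdots$, and put $\tau=\sum\tau_i$.

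Then $\sum m_i\lesssim M$, and heavy descendants have depth $O(K+M)$. There is a $(k-1)$-decomposition at scale $K+M$ with polynomial $p-\tau$ and total deficit $D'\ge D-\tau(R)$.

*Proof.* The first two claims follow from Lemmas 7 and 5. Slice recursively down to dimension $k$, but interrupt each slicing after $C(K+M)$ rounds. For large $C$, this produces every heavy descendant. Keep all $k$-dimensional pieces produced and all remainders. Replace each heavy piece by its tightened piece and its islands.

By (1), the relations (8) hold with $p-\tau$. The new deficit lies between $D-\tau(R)$ and $D$, and the new islands have total size $O(D)$. All pieces are $O(K+M)$-regular.

Children of tightened pieces are dense by Lemma 7(a). Every other new $(k-1)$-descendant is a child of a non-heavy $k$-descendant. By (2) its deficit is less than $R^{k-1}/4$, so it is dense too. ∎

## 6. Exact minimizers and sharpness

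*Proof of Theorem 2.* It suffices to prove the following. If $Y$ is a $d$-dimensional $K_0$-regular set and $K_0\ll R^{2^{1-d}}$, then $Y$ is eventually a minimizer.

Suppose instead that a minimizer $A$ has $|A|=|Y|$ and $E(A)\le E(Y)-1$. By (5), $\operatorname{def}(A)\lesssim K_0^2R^{d-3}$. Lemma 8 gives a decomposition with $\delta\lesssim K_0$. Its radius differs from that of $Y$ by $O(K_0)$, and we adopt it as $R$.

We show, for $k=d-1,\dots,1$, that there is a $k$-decomposition at scale $K=K_0^{2^{d-1-k}}$ with
$$\deg\pi\le k,\qquad\|\pi\|_K\lesssim K^{k+1}.$$
Note that $K^2=o(R)$ throughout. The claim holds for $k=d-1$.

Assume it for $k$. In (10) we have $z=0$ and $\Psi_k<0$. The $t^k$-term of $\pi$ cancels in the fraction, which is therefore $O(K^2/R)$. By (9), $D+w\lesssim K^2R^{k-1}$. Hence $\pi(R)=w-D=o(R^k)$. The coefficient of $t^k$ in $\pi$ is an integer, so it is zero.

If $k\ge2$, apply Lemma 9 with $M\lesssim K^2$. The polynomial $\tau$ comes from $O(K^2)$ sets of dimension $k-1$, each $O(K^2)$-regular. So $\|\pi+\tau\|_{K^2}\lesssim K^{2k}$, which is the claim for $k-1$.

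If $k=1$, then $\pi$ is constant. Now (8) gives $1\le E(Y)-E(A)\le L\le D/R=o(1)$, a contradiction. ∎

*Proof of sharpness in Theorem 1.* Take $t_1=R+K$ with $K=\lfloor cR^{2^{1-d}}\rfloor$, and $t_i=R$ otherwise. Theorem 2 gives a minimizer $Y$. By Lemma 4,
$$Rh(\nu)+K(\nu\cdot v_1)_+=\nu\cdot x_0+sh(\nu)+O(1+\Delta(Y)).$$
Adding the equations for $\nu$ and $-\nu$ gives
$$K|\nu\cdot v_1|=(s-R)(h(\nu)+h(-\nu))+O(1+\Delta(Y)).$$
Some facet normal is orthogonal to $v_1$, so $s-R=O(1+\Delta(Y))$. Another is not, so $K\lesssim1+\Delta(Y)$. Thus $W(Y)\gtrsim R^{d-1+2^{1-d}}$. ∎

## 7. The cost of incomplete sheets

In this section write $\psi=\psi_k$, $\beta=\beta_k$ and $g=g_k$. Every sufficiently large multiple of $g$ is a sum of numbers $\alpha_F$ with $\dim F=k$.

**Lemma 10.** Let $k\ge2$. The function $\psi$ is continuous and subadditive, $0\le\psi\le k\beta$, and $\psi(s)\le s$ for $s\ge0$. For every $c_0>0$ there is $c_1>0$ such that
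$$\psi(s)\le(1-c_1)s\qquad(s\ge c_0),$$
$$\psi(y+s)\le f_{\alpha_F}(y)+(1-c_1)s\qquad(s\ge0,\ \dim F=k,\ c_0\le y\le\alpha_F-c_0).$$

*Proof.* On $[0,g]$, $\psi$ is a minimum of finitely many continuous concave functions, and it vanishes at both ends. Let $a,b\in[0,g]$. If $a+b\le g$, concavity gives $\psi(a+b)\le\psi(a)+\psi(b)$. Otherwise apply the same argument to $g-a$, $g-b$ and the reflected function.

All the bounds except the last follow from $\psi\le f_\beta$ on $[0,\beta]$, strict concavity and periodicity. For the last, use $f'_{\alpha_F}(c_0)<1$ when $s\le c_0$, and subadditivity when $s>c_0$. ∎

A *$k$-chain at scale $K$* is a sequence $Y_0\supset\dots\supset Y$ of $O(K)$-regular $d$-dimensional sets, each obtained from the preceding one by removing an exposed $k$-sheet. A single set is allowed. The chain is *long* if its length tends to infinity.

**Lemma 11.** Suppose there is such a chain with $|Y_0|\ge n$.

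(a) If $z=o(R^{k+1})$, then $\Psi_k\le O(1)+o(|z|/R^k)$.

(b) If $k\ge2$, the chain is long, and $z=O(R^k)$, then
$$\Psi_k\le\psi(\xi)+O(K/R),\qquad\text{where }\xi=z/R^k-C_1K/R$$
and $C_1$ is a large constant.

*Proof.* (a) Extend the chain by removing $o(R)$ top $k$-sheets, until its size falls below $n$. Let $Y'$ be the last member with $|Y'|\ge n$. Then $\Phi(n)\le E(Y')$ and $|Y'|-n=O(R^k)$. By (4), each removed set has ratio of boundary to size $(k+o(1))/R$. The claim follows from equality in (1).

(b) Write $\xi=a+b$, where $a\in g\mathbb Z$, $0\le b\le\alpha=\alpha_F$, and $\psi(\xi)=f_\alpha(b)$. Go back a large fixed number of steps in the chain, and then remove boundedly many top $k$-sheets of suitable types. This gives an $O(K)$-regular set $Y'$ with
$$|Y'|=|Y|-aR^k+O(KR^{k-1}),\qquad E(Y')=E(Y)-kaR^{k-1}+O(KR^{k-2}).$$

Let $T$ be the intersection of $Y'$ with a top $F$-sheet. Replace $T$ by its subset $\langle s\rangle$, where $s=(1-b/\alpha)^{1/k}R-CK$; use the empty set if $s<1$. By (4) and equality in (1), the resulting set has size $|Y|-\xi R^k+O(KR^{k-1})$ and boundary
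$$E(Y)+(f_\alpha(b)-k\xi)R^{k-1}+O(KR^{k-2}).$$
These implied constants do not depend on $C_1$. For large $C_1$ the size is at least $n$, and monotonicity finishes the proof. ∎

For $k\ge2$ put
$$\chi(\omega)=f_\beta(\beta-\omega)=k(\beta^{1/k}\omega^{1-1/k}-\omega)\qquad(0\le\omega\le\beta).$$
This function is increasing on $[0,\beta/4]$, and $\chi(\omega)\ge\psi(-\omega)$.

**Lemma 12.** Consider a $k$-decomposition at scale $K$, with $k\ge2$ and $y,\omega$ bounded. Let its $k$-descendants have types $F_i$ and deficits $y_iR^k$.

(a) For fixed $\eta>0$ and all sufficiently small fixed $\varepsilon>0$,
$$I\ge\sum_{y_i\ge\varepsilon}f_{\alpha_{F_i}}(y_i)+(1-\eta)y_0-O_\varepsilon(K/R),\qquad y_0:=y-\sum_{y_i\ge\varepsilon}y_i.$$

(b) If $\omega\le\beta$, then $I'\ge\chi(\omega)-O(1/R)$. In all cases $I'\ge\psi(-\omega)-O(1/R)$.

*Proof.* (a) There are $O_\varepsilon(1)$ descendants with $y_i\ge\varepsilon$. By Lemma 5 they are $O_\varepsilon(K)$-regular. Apply the dense form of Lemma 6 to them, apply its general form to the others, and use (7).

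(b) Translate all islands of a given type into one sheet, far apart, and apply Lemma 1 to their union. For a type of dimension $j>k$, use $cx^{1-1/j}\ge k\beta^{1/k}x^{1-1/k}-O(1)$. There are finitely many types and $x^{1-1/k}$ is subadditive, so
$$J\ge k\beta^{1/k}w^{1-1/k}-O(R^{k-2}).$$
This proves the first claim. If $\omega>\beta$, use (9) and $\psi\le k\beta$. ∎

## 8. The upper bound in Theorem 1

Take the decomposition of Lemma 8. Since $W(A)\lesssim\delta R^{d-1}$, it suffices to prove
$$\delta\lesssim R^{2^{1-d}}.\tag{12}$$
Suppose instead that $\delta^{2^{d-1}}\gg R$. We establish the following for $k=d-1,\dots,1$.

**$(H_k)$** At some scale $K=o(R)$ there are a $k$-decomposition of $A$ and a long $k$-chain $Y_0\supset\dots\supset Y$ with $|Y_0|\ge n$. The polynomial $\pi=p_Y-p$ has degree $k-1$, and its leading coefficient $G$ satisfies
$$\|\pi\|_K\lesssim GK^{k-1},\qquad K\ll G\lesssim K^2,\qquad G\gtrsim\delta^{2^{d-k}}.$$

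**The initial chain.** Take $K=\delta$ and $Y_0=\langle R+K\rangle$. Remove top $(d-1)$-sheets to reach $\langle R+C_0\rangle$, with $C_0$ a large constant. By Lemma 3(d), the $t^{d-1}$-coefficient of this set exceeds $a$ by a large, bounded multiple of $g_{d-1}$. Remove boundedly many further top sheets to make the coefficient equal to $a$.

The resulting set $Y$ is $O(1)$-regular, so $G=G_0+O(1)\asymp\delta^2$. This proves $(H_{d-1})$.

Now assume $(H_k)$, and put $\gamma=G/R$. Then $K/R=o(\gamma)$ and $\pi(R)/R^k\sim\gamma$. The fraction in (10) is also $(1+o(1))\gamma$.

### Step 1: $\gamma$, $y$ and $\omega$ are bounded

By (9), (10) and Lemma 11(a),
$$(1+o(1))\gamma+cy+4k\omega\le O(1)+o(\gamma+y+\omega).$$
This proves the claim.

For $k=1$ it gives $\delta^{2^{d-1}}\lesssim G\lesssim R$, the desired contradiction. It remains to deduce $(H_{k-1})$ from $(H_k)$ when $k\ge2$.

### Step 2: $\gamma,y,\omega\to0$, and $n\le|Y|$

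Write the number $\xi$ of Lemma 11(b) as $\gamma'+y-\omega$, so that $\gamma'\sim\gamma$. Then (10) gives
$$(1-o(1))\gamma'+I+I'\le\psi(\gamma'+y-\omega).\tag{13}$$

Suppose some descendant has $y_1\ge c_0>0$. It is dense, so we may also assume $y_1\le\alpha_{F_1}-c_0$. Take $c_1$ from Lemma 10, and use Lemma 12 with $\eta<c_1$ and $\varepsilon<c_0$. By Lemma 10, the right side of (13) is at most
$$\sum_{y_i\ge\varepsilon}f_{\alpha_{F_i}}(y_i)+(1-c_1)(\gamma'+y_0)+\psi(-\omega).$$
By Lemma 12, the left side is at least
$$\sum_{y_i\ge\varepsilon}f_{\alpha_{F_i}}(y_i)+(1-o(1))\gamma'+(1-\eta)y_0+\psi(-\omega).$$
This is a contradiction. Hence $\max y_i\to0$, and Lemma 6 gives $I\ge(1-o(1))y$.

By (9) and (13), $\omega\le\beta/4$. Put $s=\gamma'+y$. Then (13) and Lemma 12(b) give
$$(1-o(1))s+\chi(\omega)\le\psi(s-\omega).$$
If $\omega\ge s$, the right side is at most $\chi(\omega-s)\le\chi(\omega)$, which is impossible. So $\omega<s$, and $z\ge\xi R^k>0$.

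Finally, $\psi(s-\omega)\le\psi(s)+\chi(\omega)$, so $\psi(s)\ge(1-o(1))s$. Lemma 10 forces $s\to0$.

### Step 3: refining the decomposition

By Step 2, Lemma 9 applies. In its notation put
$$N=G+\sum m_i.$$
Then $K\ll N\ll R$, and $N\in g_{k-1}\mathbb Z$ by Lemma 3(d).

We claim that $M\lesssim N$. By (4),
$$(\pi+\tau)(R)=(1+o(1))NR^{k-1},\qquad(\pi+\tau)'(R)=(k-1+o(1))NR^{k-2}.$$
Apply (9) and (10) to the new decomposition. Apply Lemma 11(a) to the $(k-1)$-chain consisting of $Y$ alone; this is allowed since $0\le z=o(R^k)$. We get
$$cD'/R^{k-1}\le O(1)+o(N+D'/R^{k-1}).$$
Hence $D\le D'+\tau(R)\lesssim NR^{k-1}$, proving the claim. The new decomposition is therefore at scale $N$.

Lemma 5 now gives, for $u\ge CK$:

(†) there are $O(N/u)$ heavy descendants with $\kappa_i\ge u$, and each of them has $m_i\lesssim N/u$.

Put $K_i=K+\kappa_i$. We claim that
$$KN+\sum K_im_i\ll GN+\sum m_i(N-m_i).\tag{14}$$
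Choose $u_0$ with $K\ll u_0\ll G$, and put $u_1=N/\sqrt G$.

* The terms involving $K$, and the terms $\kappa_im_i$ with $\kappa_i\le u_0$, total $o(GN)$.
* If $u_0<\kappa_i\le u_1$, then $m_i=o(N)$ by (†). So $\kappa_im_i=o(m_i(N-m_i))$.
* By (†), there are $O(\sqrt G)$ remaining indices, and each has $\kappa_im_i\lesssim N$.

This proves (14).

### Step 4: the next competitor

Let $T$ be the intersection of $Y$ with a top $k$-sheet whose type has $\alpha_F=\beta=\beta_k$. Inside $T$ take
$$T'=\langle R-N/(k\beta)+C_2K\rangle.$$
This is a subset of $T$, because $N\gg K$.

Reduce $T$ to $T'$ by removing top $(k-1)$-sheets of $T$. If $\mu$ exposes $T$, and $\nu$ is the normal used within $T$, then $\mu+\varepsilon\nu$ for small $\varepsilon>0$ exposes the removed sheet in the current $d$-dimensional set. The removed points lie within $O(N)$ of the corresponding face of $RZ$.

The leading coefficient of $p_T-p_{T'}$ is $N-k\beta C_2K+O(K)$. For a large constant $C_2$, its shortfall from $N$ is a large multiple of $g_{k-1}$, of size $O(K)$. Make up this shortfall exactly by removing $O(K)$ further top $(k-1)$-sheets of suitable types. Call the result $\widetilde Y$.

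By Lemma 3(b), we have built a long $(k-1)$-chain at scale $N$ from $Y$ to $\widetilde Y$, and $|Y|\ge n$. Apply Lemma 2(b) to $T$, to $T'$ with its own radius, and to the $O(K)$ extra sheets. This gives
$$\|p_Y-p_{\widetilde Y}-\Theta_{\beta,N}\|_N\lesssim KN^{k-1}.\tag{15}$$
The polynomial in (15) has degree at most $k-2$. By $(H_k)$, the polynomial $\pi-Gt^{k-1}$ satisfies the same degree and norm bounds.

### Step 5: the surplus is squared

The new comparison polynomial is
$$\widetilde\pi=p_{\widetilde Y}-(p-\tau)=\pi+\sum\tau_i-(p_Y-p_{\widetilde Y}).$$
Its main part is
$$P=Gt^{k-1}+\sum\Theta_{\alpha_{F_i},m_i}-\Theta_{\beta,N}.$$
Put $\lambda=N/\beta$ and $\lambda_i=m_i/\alpha_{F_i}\le\lambda$. The $t^{k-1}$-coefficient of $P$ vanishes. For $l\ge2$, its $t^{k-l}$-coefficient is $(-1)^l\binom klk^{-l}b_l$, where
$$b_l=G\lambda^{l-1}+\sum m_i(\lambda^{l-1}-\lambda_i^{l-1}).$$
We have $0\le b_l\le(l-1)\lambda^{l-2}b_2$, so $\|P\|_N\lesssim b_2N^{k-2}$. Since $\alpha_{F_i}\ge\beta$,
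$$GN+\sum m_i(N-m_i)\le\beta b_2\le N^2.$$

Let $q_i\ge0$ be the numbers given by Lemma 7(c) for the $\tau_i$. That lemma, (14) and (15) show that $\widetilde\pi$ has degree $k-2$, with leading coefficient
$$\widetilde G=\Big(\frac{k-1}{2k}+o(1)\Big)b_2+\sum q_i,$$
and that
$$\|\widetilde\pi\|_N\lesssim\Big(b_2+\sum q_i\Big)N^{k-2}\lesssim\widetilde GN^{k-2}.$$

Since $q_i\lesssim m_i^2$, we have $\widetilde G\lesssim N^2$. Also $\widetilde G\gtrsim GN$, so $\widetilde G\gg N$ and $\widetilde G\gtrsim G^2$. This is $(H_{k-1})$ at scale $N$.

The induction reaches $(H_1)$, which Step 1 excludes. This proves (12) and Theorem 1. ∎

## 9. Proof of Theorem 3

Let $k=d-1\ge2$, and take the decomposition of Lemma 8. By (12), $\delta\lesssim R^{1/4}$. Build the initial chain of Section 8 at scale $K=R^{1/3}$.

Then $\pi(R)=o(R^k)$ and $\pi'(R)=o(R^{k-1})$. By (11), $y$ and $\omega$ are bounded, and $z/R^k=y-\omega+o(1)$. By (10) and Lemmas 10 and 12, letting $\eta\to0$,
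$$\Psi_k\ge\psi(y)+\psi(-\omega)-o(1)\ge\psi(z/R^k)-o(1).$$
Lemma 11(b) gives the reverse inequality. Hence
$$\Phi(n)=E(Y)-kz/R+(\psi(z/R^k)+o(1))R^{d-2}.$$

Now $p_Y=Vt^d+at^{d-1}+\cdots$ has bounded coefficients, and $r=R+O(1)$. Therefore
$$z/R^k=dV(R-r)+a+o(1),\qquad E(Y)-kz/R=dVr^{d-1}+o(R^{d-2}).$$
By Lemma 3(d), $a\in g_k\mathbb Z$. Also $dV\in g_k\mathbb Z$, as one sees by applying that lemma to $RZ\cap\mathbb Z^d$ and $(R+1)Z\cap\mathbb Z^d$, both with radius $R$. Since $\psi$ has period $g_k$, we get $\psi(z/R^k)=\psi(-dVr)+o(1)$. ∎
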